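\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{hyperref}

\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hur}{\widetilde{\mathcal H}_{d,g}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Relations among the syzygy divisors on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d$ dividing $g-1$, Deopurkar and Patel showed that the syzygy divisors on the Hurwitz space $H_{d,g}$ have proportional classes.
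We refine their formula to an identity of cycles, and we find all linear relations among these divisors and all inclusions among their supports.
In particular, the supports coincide, as conjectured by Bopp and Hoff, if and only if $d\le 5$ or $g\le 3d+1$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth curve $C$ of genus $g$ with a map $\alpha\colon C\to\P^1$ of degree $d$ is a point of the Hurwitz space $H_{d,g}$.
Since the work of Harris and Mumford \cite{HM}, effective divisors have been a basic tool in the birational study of such moduli spaces.
On $H_{d,g}$, many of them come from the algebra of the cover.
The curve $C$ lies in a canonically defined scroll $\P E$.
By theorems of Schreyer \cite{Sch} and Casnati and Ekedahl \cite{CE}, its resolution there is built from vector bundles $N_1,\dots,N_{d-3}$ on $\P^1$, of ranks
\[ r_i=\frac{i(d-2-i)}{d-1}\binom{d}{i+1}.\]
The jumping of the splitting type of $E$ gives the Maroni loci, studied for example in \cite{DP15,GK}.
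Patel \cite{Pat} studied the corresponding loci for $N_1$.

Assume that $d$ divides $g-1$.
Bujokas and Patel \cite{BP} proved that, for a general cover, every $N_i$ is \emph{balanced}, by which we mean a twist of a trivial bundle.
Deopurkar and Patel \cite{DP18} defined the \emph{syzygy divisor} $\mu_i$ as the locus where $N_i$ is not balanced.
They worked on the stack $\Hur$ of covers with irreducible nodal source, and their main theorem can be written as
\begin{equation}\label{eq:DP}
[\mu_i]=2r_i\binom{d-4}{i-1}\,\vartheta,\qquad
\vartheta=\frac{6(gd-6g+d+6)\,\zeta-d(d-12)\,\kappa-d^2\,\delta}{12d}.
\end{equation}
Here $\zeta$, $\kappa$ and $\delta$ are the tautological classes of \cite[\S2.1]{DP18}.

Duality gives $\mu_i=\mu_{d-2-i}$.
Beyond this, the proportionality in \eqref{eq:DP} has led to two opposite predictions.
Deopurkar and Patel expected the supports of the $\mu_i$ to differ, and left the question open \cite[\S4.4]{DP18}.
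Bopp and Hoff, on the basis of computer experiments, conjectured that the supports always coincide \cite[\S3.2]{BH}.
Our purpose is to replace \eqref{eq:DP} by a statement about the divisors themselves, which decides the question for every $d$ and $g$.

\begin{theorem}[Main]\label{thm:main}
Let $d\ge4$ and $g\ge2$, and suppose that $g+d-1=kd$ for an integer $k$.
Set
\[ n=\min\{\,d-4,\ \max\{k-3,0\}\,\}.\]
There are unique effective divisors $\nu_0,\dots,\nu_n$ on $\Hur$ such that, as cycles,
\begin{equation}\label{eq:main}
\mu_i=2r_i\sum_{j=0}^n\binom{d-4-n}{i-1-j}\,\nu_j\qquad(1\le i\le d-3).
\end{equation}
They have the following properties.
\begin{enumerate}
\item We have $\nu_j=\nu_{n-j}$ and $[\nu_j]=\binom nj\vartheta$.
\item Each $\nu_j$ has an irreducible component that meets $H_{d,g}$ and is contained in no $\nu_l$ with $l\ne j,\,n-j$.
Unless $2j=n>0$, this component can be chosen to have multiplicity one in $\nu_j$.
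\end{enumerate}
\end{theorem}

On taking classes, \eqref{eq:main} reduces to \eqref{eq:DP}.
By (2), the cycles $\nu_0,\dots,\nu_{\lfloor n/2\rfloor}$ are linearly independent, so the theorem accounts for every linear relation among the $\mu_i$.
These relations also hold for the closures of the $\mu_i$ in any compactification.

\begin{corollary}\label{cor:main}
Keep the notation of \autoref{thm:main}.
\begin{enumerate}
\item The $\mu_i$ span a subspace of dimension $\lfloor n/2\rfloor+1$ in the space of $\Q$-divisors.
\item For $1\le i<i'\le (d-2)/2$, we have
\begin{align*}
\Supp\mu_i\subset\Supp\mu_{i'}&\iff i'\le d-3-n,\\
\Supp\mu_{i'}\subset\Supp\mu_i&\iff 2i>n.
\end{align*}
\item All the $\mu_i$ have the same support if and only if $d\le5$ or $g\le3d+1$.
In that case they are all multiples of $\nu_0$.
\end{enumerate}
\end{corollary}

The experiments of Bopp and Hoff were for $(d,g)=(6,13)$, $(7,15)$, $(8,17)$ and $(6,19)$, all of which satisfy $g\le 3d+1$.
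The first case with different supports is $(6,25)$.
For $g\ge(d-1)^2$, the only inclusions are those given by duality.
In the intermediate range, some of the syzygy divisors are reducible.
For example, if $(d,g)=(8,33)$, then $\mu_1,\mu_2,\mu_3$ are multiples of $\nu_0$, $2\nu_0+\nu_1$ and $\nu_0+\nu_1$.

Bopp and Hoff also predicted the splitting types of all the $N_i$ along the common support.
When the supports coincide, we confirm this along every component of multiplicity one in $\nu_0$ (\autoref{prop:split}), and there is at least one such component.
We have not been able to decide whether the $\nu_j$ have irreducible support.
If they do, then \eqref{eq:main} describes all the irreducible components of $\mu_i$.

Here is the plan of the paper.
In \autoref{sec:cycles}, we express the multiplicities of $\mu_i$ by Koszul complexes.
In \autoref{sec:decomp}, we prove \eqref{eq:main} by projecting from a trivial subscroll of $\P E$ that misses the curve.
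In \autoref{sec:change}, we reduce part (2) of the theorem to the case $g=(d-1)^2$.
In \autoref{sec:supports}, we treat that case with a degenerate family on which the equations of all the $\mu_i$ can be factored explicitly.

The ground field is algebraically closed of characteristic zero, and $\P E$ parametrizes quotients.
Multiplicities are taken on the smooth irreducible stack $\Hur$, and classes have rational coefficients.
Throughout, $k$ and $n$ are as in \autoref{thm:main}, so $k\ge2$, and we put
\[ w=d-4-n.\]

\section{The syzygy divisors as cycles}\label{sec:cycles}

This section recalls the definition of $\mu_i$ and explains how we compute its multiplicities.

\subsection{The Casnati--Ekedahl resolution}
Let $\alpha\colon C\to P$ be a finite flat Gorenstein map of degree $d$.
The Tschirnhausen bundle $E$ is the kernel of the trace $\alpha_*\omega_\alpha\to\O_P$, and it is dual to $\alpha_*\O_C/\O_P$.
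By \cite[Theorem~2.1]{CE}, the bundle $E$ generates $\omega_\alpha$ and embeds $C$ in $\P E$, and $\O_C$ has a self-dual resolution
\[0\to \det E\otimes\O_{\P E}(-d)\to N_{d-3}\otimes\O_{\P E}(2-d)\to\dots\to N_1\otimes\O_{\P E}(-2)\to\O_{\P E}.\]
On each fiber, this is the minimal resolution of an arithmetically Gorenstein scheme with Hilbert function $1,d-1,d,d,\dots$.
The construction commutes with base change.
It is stated in \cite{CE} for integral schemes, but every cover we use is pulled back from a map of integral schemes, namely the total space of its versal deformation.

Suppose that $P=\P^1\times B$ and that $\alpha$ is a family of covers of genus $g$.
Denoting twists by $\O_{\P^1}(1)$ with parentheses, we set
\[ L=\omega_\alpha(-k),\qquad \cE=E(-k),\qquad \cN_i=N_i(-(i+1)k).\]
On each $\P^1$, the bundle $\cE$ has degree $k$, the bundle $\cN_i$ has degree $0$, and $\cN_i^\vee\cong\cN_{d-2-i}$; see \cite[\S2.3]{DP18}.
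For a general cover, all the $\cN_i$ are trivial \cite[Proposition~2.4]{BP}.
This last result includes the case $g=k=1$.

\subsection{Determinantal divisors}
Let $p\colon P\to B$ be the projection.
The complex $Rp_*\cN_i(-1)$ is locally represented by a square matrix.
Its determinant defines an effective divisor $\theta_i$ on $\Hur$, and Serre duality gives $\theta_i=\theta_{d-2-i}$.
The divisor $\mu_i$ is defined in the same way from $Rp_*(\End\cN_i)(-1)$.
We collect the $\theta_i$ in the polynomial
\[\Theta(s)=\sum_{i=1}^{d-3}\theta_i\,s^{i-1}.\]

From now on, $B$ is the spectrum of the henselian local ring of a smooth curve at a point $0$.
A \emph{test family} is a family of connected nodal covers $C\to P=\P^1\times B$ whose generic member has all $\cN_i$ trivial.
On a test family we put
\[\ord\theta_i=\len H^1(P,\cN_i(-1)).\]
We say that a test family is \emph{transverse} to a prime divisor $Z\subset\Hur$ if it meets $Z$ transversely at a general point.
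Orders on such a family are multiplicities along $Z$.

\begin{lemma}\label{lem:theta}
We have $\mu_i=2r_i\theta_i$ as cycles.
\end{lemma}
\begin{proof}
Spread a test family out over a smooth affine curve, so small that $N=\cN_i$ is trivial away from the fiber over $0$.
Extend $N$ trivially to $\P^1\times\overline B$, where $\overline B$ is the complete curve.
Then $c_1(N)$ is numerically a multiple of a fiber, so $c_1(N)^2=0$.
Grothendieck--Riemann--Roch gives $\ord\theta_i=-\ch_2N$ and $\ord\mu_i=-\ch_2\End N=-2r_i\ch_2N$.
\end{proof}

\subsection{Koszul complexes}
Fix a test family.
Call a bounded complex $K$ of coherent sheaves on $P$ \emph{finite} if the hypercohomology of $K(-1)$ has finite length, and in that case put
\[\ell(K)=\sum_j(-1)^j\len\mathbb H^j(P,K(-1)).\]
If two terms of a short exact sequence are finite, then so is the third, and $\ell$ is additive.
Call $K$ \emph{negligible} if its cohomology sheaves are trivial bundles.
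Then $K(-1)$ has no hypercohomology, so $\ell(K)=0$.

For a vector bundle $U$ and a graded $\Sym U$-module $M$, let
\[K_q(U,M):\quad \wedge^qU\otimes M_0\to\wedge^{q-1}U\otimes M_1\to\dots\to M_q\]
be the Koszul complex, with the term involving $M_j$ placed in degree $j$.
Let $A$ be the homogeneous coordinate ring of $C\subset\P\cE$.
Thus $A_0=\O_P$, $A_1=\cE$, and $A_j=\alpha_*L^j$ for $j\ge2$.
Koszul cohomology computes the terms of the minimal resolution, as in \cite[\S4.2]{DP18}.
For $1\le i\le d-3$, the only cohomology sheaf of $K_{i+1}(\cE,A)$ is therefore $\cN_i$, in degree $1$.
For $i=0$ and $i=d-2$, the complex is exact.
With the convention $\theta_0=\theta_{d-2}=0$, we obtain
\begin{equation}\label{eq:ord}
\ord\theta_i=\ell(K_{i+1}(\cE,A))\qquad(0\le i\le d-2).
\end{equation}

Let $U\subset\cE$ be a subbundle with quotient $F$.
The subsheaves $(\wedge^a\cE)\wedge(\wedge^{b-a}U)$ of $\wedge^b\cE$ define an increasing filtration of $K_q(\cE,A)$ by subcomplexes, with graded pieces
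\begin{equation}\label{eq:filt}
\wedge^aF\otimes K_{q-a}(U,A)\qquad(0\le a\le q).
\end{equation}
This is the standard device for comparing syzygies under projection; see \cite{AN}.

\section{The decomposition of $\mu_i$}\label{sec:decomp}

In this section we prove everything in \autoref{thm:main} except part (2).
We shall apply \eqref{eq:filt} with $F$ trivial of rank $w$.

\subsection{A subscroll that misses the curve}
We begin with a dimension count.
It uses Ohbuchi's associated scroll construction, in the manner of \cite{DP15}.

\begin{lemma}\label{lem:codim}
Outside a locus of codimension at least $2$ in $\Hur$, the bundle $\cE$ has no summand of negative degree and, if $k\ge3$, the line bundle $L(-1)$ is base point free.
\end{lemma}
\begin{proof}
Put $e=k-1$, so that $g=ed+1$ and $L(-1)=\omega_C(-e)$.
We count covers of a fixed $\P^1$, which depend on $b=2g+2d-2$ parameters.
Let $\widetilde C$ be the normalization of $C$, and let $\tilde g$ be its genus.
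The cover is determined by $\widetilde C\to\P^1$ and $g-\tilde g$ further parameters.

Suppose that $\widetilde C\to\P^1$ factors nontrivially.
The intermediate cover has at least two branch points, and each is a multiple point of the branch divisor of $\widetilde C$.
Such covers depend on at most $b-2$ parameters, and we discard them.

If $\cE$ has a negative summand, then $h^0(\O_C(e))>e+1$.
If $x$ is a base point of $\omega_C(-e)$, then $\dim\Hom(\mathfrak m_x,\O_C(e))>e+1$ by duality.
In both cases we get a rational section $f$ of $\O_{\widetilde C}(e)$ that does not come from $\P^1$ and whose polar divisor has degree $\epsilon\le1$.
In the first case, $\epsilon=0$.

The section $f$ maps $\widetilde C$ birationally onto a curve in the Hirzebruch surface $\mathbf F_e$.
This curve meets the directrix $\epsilon$ times and a fiber $d$ times, so its anticanonical degree is $2\epsilon+(e+2)d$.
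Integral curves of geometric genus $\tilde g$ in this class depend on at most $2\epsilon+(e+2)d+\tilde g-1$ parameters \cite{Har,Tyo}.
Rescaling $f$ and adding sections of $\O_{\P^1}(e)$ gives an $(e+2)$-dimensional family of such curves for a single cover.
The covers in question therefore depend on at most
\[2\epsilon+(e+2)d+\tilde g-1-(e+2)+(g-\tilde g)=b-(e+2-2\epsilon)\]
parameters.
This is at most $b-2$ if $\epsilon=0$ or $k\ge3$.
\end{proof}

\begin{proposition}\label{prop:U}
On a test family transverse to a prime divisor, there is an exact sequence
\[0\to U\to\cE\to F\to0\]
in which $F$ is trivial of rank $w$, and $U$ has rank $n+3$ and generates $L$.
\end{proposition}
\begin{proof}
If $w=0$, take $U=\cE$.
Otherwise $k\le d-2$.
The $\O_B$-module $H^0(P,\cE^\vee)$ is free of rank at least $\chi(\cE^\vee)=d-1-k$, and a basis stays linearly independent on the special fiber.
On that fiber, \autoref{lem:codim} shows that $\cE$ is the sum of an ample bundle $\cE^+$ and a trivial bundle.
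Hence $d-1-k$ basis vectors define a surjection $\cE\to\O^{d-1-k}$.
Its kernel $U_0$ has rank $k$ and contains $\cE^+$ on the special fiber.
It suffices to check generation on that fiber.

Suppose that $k\ge3$.
We have $H^0(\cE^+(-1))=H^0(\cE(-1))=H^0(L(-1))$, so $U_0$ generates $L$ by \autoref{lem:codim}.
Take $U=U_0$.

Suppose that $k=2$.
The special curve is integral, so $U_0$ generates $L$ away from finitely many points.
At each of these points, the evaluation of $\cE$ factors through a nonzero functional on $\O^{d-3}$.
Take for $U$ the preimage of a general trivial line subbundle of $\O^{d-3}$.
\end{proof}

\subsection{The Koszul complex of the projection}
Let $U$ be as in \autoref{prop:U}, and let $m=n+3$ be its rank.

\begin{proposition}\label{prop:G}
For $1\le q\le m$, the complex $K_q(U,A)$ has a single cohomology sheaf, a vector bundle $G_q$ in degree $1$.
We have $G_1\cong F$ and $G_m\cong F^\vee$.
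The only cohomology sheaf of $K_{m+1}(U,A)$ is $\O_P$, in degree $2$, and $K_q(U,A)$ is exact for $q>m+1$.
In particular, $K_q(U,A)$ is negligible unless $2\le q\le n+2$.
\end{proposition}
\begin{proof}
Since $U$ generates $L$, the Koszul complex $\widetilde K_q$ with terms $\wedge^{q-j}U\otimes\alpha_*L^j$, for all integers $j$, is exact.
It contains $K_q=K_q(U,A)$, and so $H^j(K_q)=H^{j-1}(\widetilde K_q/K_q)$.
The quotient lives in degrees at most $1$, and its last map is the contraction
\begin{equation}\label{eq:contract}
\wedge^qU\otimes\cE^\vee(-k)\to(\wedge^{q-1}U)(-k).
\end{equation}
For $1\le q\le m$ this is surjective, so $H^j(K_q)=0$ for $j\ge2$.
The first map $\wedge^qU\to\wedge^{q-1}U\otimes\cE$ of $K_q$ is injective.
Both statements hold over every point of $P$, so $G_q=H^1(K_q)$ is a vector bundle.
Clearly $G_1=F$.

Now use $\det U\cong\O_P(k)$.
For $q=m$, the quotient complex consists of \eqref{eq:contract} alone, which is the restriction $\cE^\vee\to U^\vee$.
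For $q=m+1$, the quotient is $\O_P$ in degree $1$.
For larger $q$ it is zero.
Finally, $K_0=\O_P$.
\end{proof}

\subsection{The relations}
\begin{theorem}\label{thm:decomp}
There are unique effective divisors $\nu_0,\dots,\nu_n$ such that
\begin{equation}\label{eq:factor}
\Theta(s)=(1+s)^w\sum_{j=0}^n\nu_js^j.
\end{equation}
They satisfy \eqref{eq:main} and part (1) of \autoref{thm:main}.
\end{theorem}
\begin{proof}
Take a test family transverse to a prime divisor, and choose $U$ as above.
By \eqref{eq:filt} and induction on $q$, the complexes $K_q(U,A)$ are finite for $q\le n+2$.
For $2\le q\le n+2$, the module $H^0(G_q(-1))$ is thus torsion-free of finite length, hence zero.
It follows that
\[\ell(K_q(U,A))=\len H^1(G_q(-1)).\]
Combining \eqref{eq:ord}, \eqref{eq:filt} and \autoref{prop:G}, we find
\begin{equation}\label{eq:local}
\ord\theta_i=\sum_{j=0}^n\binom{w}{i-1-j}\len H^1(G_{j+2}(-1)).
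\end{equation}
So the multiplicity of each prime divisor in $\Theta(s)$ is $(1+s)^w$ times a polynomial with non-negative integer coefficients.
This proves \eqref{eq:factor}, and \autoref{lem:theta} gives \eqref{eq:main}.

Multiplication by $(1+s)^w$ is injective on polynomials with coefficients in any abelian group.
This gives uniqueness.
It also shows that $\theta_i=\theta_{d-2-i}$ implies $\nu_j=\nu_{n-j}$.
By \eqref{eq:DP} we have $[\Theta(s)]=(1+s)^{d-4}\vartheta$, and so $[\nu_j]=\binom nj\vartheta$.
\end{proof}

\section{Changing the degree and the genus}\label{sec:change}

Call $(d,k)$ \emph{good} if part (2) of \autoref{thm:main} holds for it.
The aim of this section is to show that one good pair for each value of $n$ is enough.
The idea of studying syzygy bundles by attaching covers of genus $0$ and $1$ comes from \cite{BP,Pat}.

\subsection{Covers of combs}
A \emph{comb} $T$ consists of a copy of $\P^1$, the \emph{spine}, with further copies of $\P^1$, the \emph{teeth}, attached at distinct points.
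There may be no teeth.
A \emph{cover} of $T$ is a finite flat map from a connected nodal curve that is \'etale over the nodes of $T$.

\begin{lemma}\label{lem:smooth}
Let $C\to T\times B$ be a family of covers of degree $d$ and arithmetic genus $g$ in which no node is smoothed.
For each $i$, let $M_i$ be a line bundle on $T$ of total degree $-(i+1)k-1$.
Suppose that the cohomology of $N_i\otimes M_i$ has finite length, and that
\[\sum_i\len H^1(N_i\otimes M_i)\,s^{i-1}=(1+s)^w\sum_jv_js^j.\]
If $v_j>0$, then $\nu_j$ has a component of multiplicity at most $v_j$ that meets $H_{d,g}$ and is contained in no $\nu_l$ with $v_l=0$.
\end{lemma}
\begin{proof}
Let $W$ be a small chart, around the special member, of the algebraic stack of finite flat maps from nodal curves to nodal curves of genus $0$ that are \'etale over the nodes of the target.
Given a deformation of the target, the cover extends uniquely where it is \'etale.
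At each of the finitely many other points, we may deform the germ of the source freely and lift the function that defines the map.
Hence $W$ is smooth, and each node of the source or target persists along a smooth divisor.
The complement $W^\circ$ of these boundary divisors maps smoothly to the stack of smooth covers.
Our family lifts to a map $B\to W$, whose image lies in every boundary divisor.

After passing to an \'etale neighborhood, extend $M_i$ over the universal target.
The determinant of the cohomology of $N_i\otimes M_i$ defines a divisor $\bar\theta_i$ on $W$, which restricts to the pullback of $\theta_i$ on $W^\circ$.
It does not contain the image of $B$, so it contains no boundary divisor.
Thus \eqref{eq:factor} holds on $W$ for the $\bar\theta_i$ and the closures $\bar\nu_l$ of the pullbacks of the $\nu_l$.
These are effective Cartier divisors, and restriction to $B$ gives $\ord\bar\nu_l=v_l$.
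Any component of $\bar\nu_j$ through the special point now yields a component of $\nu_j$ as required.
\end{proof}

\subsection{Adding a sheet}
Let $\alpha\colon C\to P$ be a test family of smooth covers, such that $\cE$ has no negative summand on the special fiber.
Let $\Sigma\subset C$ be the union of $k$ sections through general points of the special curve.
Glue a copy of $P$ to $C$ along $\Sigma\cong\alpha(\Sigma)$.
The result is a family $\alpha'\colon C'\to P$ of degree $d+1$ and genus $g+k-1$, so it has the same value of $k$.
We mark the objects attached to $\alpha'$ with a prime.

\begin{lemma}\label{lem:sheet}
The family $\alpha'$ is a test family, and $\ord\Theta'(s)=(1+s)\ord\Theta(s)$.
\end{lemma}
\begin{proof}
On the special fiber, $H^0(\cE(-1))\subset H^0(L(-1))$ has dimension $k$, and $k$ general points impose independent conditions on it.
Hence the degree zero bundle
\[\cE_\Sigma=\ker\bigl(\cE\to\alpha_*(L|_\Sigma)\bigr)\]
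is trivial.
Consider the graded $\Sym\cE$-module $M$ with $M_0=\O_P$ and $M_j=\alpha_*(L^j|_\Sigma)$ for $j\ge1$.
The Koszul complex of a surjection onto a line bundle is exact.
So $K_q(\cE,M)$ has cohomology only in degree $0$, where it is $\wedge^q\cE_\Sigma$.
In particular, $K_q(\cE,M)$ is negligible.

Let $I\cong\O_C(-\Sigma)$ be the ideal of the new sheet in $C'$.
We have $IL'=L$ and $L'|_P\cong\O_P$.
The trace of $\alpha'$ restricts to that of $\alpha$, so there is an exact sequence
\begin{equation}\label{eq:sheet}
0\to\cE\to\cE'\to\O_P\to0.
\end{equation}
Filter $A'$ by the $\Sym\cE$-submodules $A^{(l)}$, for $l\ge0$, where
\[A^{(l)}_j=A'_j\cap\alpha'_*\bigl(I^{\,j-l}L'^{\,j}\bigr)\]
and non-positive powers of $I$ mean $\O_{C'}$.
Then $A^{(0)}=A$.
For $l\ge1$, the degree $j$ part of $A^{(l)}/A^{(l-1)}$ is zero if $j<l$.
It is $L'^{\,l}|_P$ if $j=l$, and $\alpha_*\bigl((L^{j-l}\otimes L'^{\,l})|_\Sigma\bigr)$ if $j>l$.
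Since $L'|_P$ is trivial, this quotient is the module $M$ with its grading shifted by $l$.

Consequently, for $1\le q\le d-1$, the complex $K_q(\cE,A')$ is finite and has the same $\ell$ as $K_q(\cE,A)$.
Applying \eqref{eq:filt} to \eqref{eq:sheet}, we see that $K_{i+1}(\cE',A')$ is finite for $1\le i\le d-2$.
By \eqref{eq:ord}, we get $\ord\theta'_i=\ord\theta_i+\ord\theta_{i-1}$.
\end{proof}

\subsection{The reduction}
\begin{proposition}\label{prop:reduce}
If $(d,d-1)$ is good for all $d\ge5$, then every pair is good.
\end{proposition}
\begin{proof}
Suppose that $(d,k)$ is good, and take a test family transverse to one of the components provided by part (2) of \autoref{thm:main}.

Assume first that $(d+1,k)$ has the same $n$, so that its $w$ is larger by one.
By \autoref{lem:codim}, we may add a sheet to the test family.
\autoref{lem:sheet} and \autoref{lem:smooth} then show that $(d+1,k)$ is good.

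Assume next that $(d,k+1)$ has the same $n$.
At an unbranched point, attach a tooth carrying a fixed general cover of genus $1$.
This raises $k$ by one.
On the tooth, $N_i(-i-1)$ is trivial.
If $M_i$ has degree $-i-1$ there, then $N_i\otimes M_i$ has the same cohomology as $\cN_i(-1)$ on the original family.
By \autoref{lem:smooth}, the pair $(d,k+1)$ is good.

These two steps reach every pair with $n\ge1$ from $(n+4,n+3)$, and every pair with $n=0$ from $(4,2)$.
It remains to treat $(4,2)$.
Put $\cE=\O(1)^2\oplus\O$.
Let $N$ be the extension of $\O(1)$ by $\O(-1)$ on $\P^1\times B$ whose class is a uniformizer of $B$, so that $H^1(N(-1))$ has length $1$.
On the special fiber, a general map $N\to\Sym^2\cE$ is given by two conic bundles in $\P\cE$.
The one defined by a section of $(\Sym^2\cE)(-1)$ is smooth: this follows from Bertini's theorem off the directrix $\P(\O)$, and its equation has a constant nonzero linear term along the directrix.
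The other is a general very ample divisor.
They meet in a smooth connected curve, which is a cover of degree $4$ and genus $5$.
The map extends over $B$, because $N^\vee\otimes\Sym^2\cE$ has no $H^1$ on the special fiber.
We obtain a test family with $\cN_1\cong N$, and hence with $\ord\nu_0=1$.
\end{proof}

\section{The supports of the $\nu_j$}\label{sec:supports}

We now prove that $(d,d-1)$ is good for $d\ge5$.
In this case $n=d-4$, $w=0$ and $\nu_j=\theta_{j+1}$.
We shall use a comb with $d$ teeth, each carrying a hyperplane section of a degenerate scroll.
A multigrading breaks the resulting determinants into small blocks, much as it does for the unions of two scrolls studied by Eisenbud and Schreyer \cite{ES}.

\subsection{Rational covers from polygons}
Let $z_0,\dots,z_{d-1}$ be coordinates on $\P^{d-1}$.
Let $X$ be the cycle of $d$ lines that joins the coordinate points, labeled $0,1,\dots,d-1$, in cyclic order.
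Let $\Pi$ be the hyperplane $\sum z_v=0$.
Then $\Gamma=X\cap\Pi$ consists of $d$ points in linearly general position.
We write $K_{i,1}$ for the $i$th space of linear syzygies of a projective scheme.
Since $X$ is arithmetically Cohen--Macaulay,
\[V_i:=K_{i,1}(X)\cong K_{i,1}(\Gamma),\qquad \dim V_i=r_i.\]

Let $\Delta$ be a subdivision of the $d$-gon by non-crossing diagonals in which every face contains a side of the polygon.
We require every face to be a triangle, except that we allow the quadrilateral with vertices $d-2,d-1,0,1$.
To a triangle, attach the plane spanned by its vertices.
To the quadrilateral, attach the quadric surface
\begin{equation}\label{eq:quadric}
z_0z_{d-2}=\gamma\,z_1z_{d-1},\qquad\gamma\ne0,1,
\end{equation}
in the $\P^3$ spanned by its vertices.
Let $Y\supset X$ be the union of these surfaces, and let $R=Y\cap\Pi$.

\begin{lemma}\label{lem:tooth}
The curve $R$ is nodal of arithmetic genus $0$, and has a finite map to $\P^1$ with fiber $\Gamma$ over $\infty$.
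For this cover, $N_i(-i-1)$ is a sum of copies of $\O$ and $\O(-1)$.
Its fiber at $\infty$ is identified with $V_i$, canonically up to scalars.
The fiber of its trivial part is $K_{i,1}(Y)\subset V_i$, which has codimension $(i+1)r_i/d$.
\end{lemma}
\begin{proof}
We can build $Y$ one face at a time, so that the span of each new face meets the span of the earlier ones in a common line.
By the Mayer--Vietoris sequence, $Y$ is arithmetically Cohen--Macaulay.
It has the minimal degree $d-2$, so it has the Betti numbers of a rational normal scroll.
Therefore
\[K_{i,1}(R)\cong K_{i,1}(Y),\qquad\dim K_{i,1}(Y)=i\binom{d-2}{i+1}=r_i-\frac{(i+1)r_i}{d}.\]

The curve $R$ is a tree, with a line for each triangle and a smooth conic for the quadrilateral.
It has a node for each diagonal of $\Delta$ and a point of $\Gamma$ for each side of the polygon.
Comparing degrees on components gives $\O_R(1)\cong\omega_R(\Gamma)$.
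Every component meets $\Gamma$, so $\O_R(\Gamma)$ is ample and base point free, and this gives the finite map.

Since $R$ is connected of genus $0$, we have $E\cong\O(1)^{d-1}$, with $H^0(E(-1))=H^0(\omega_R(\Gamma))$.
Thus $R\subset\P E$ is the embedding $R\subset\P^1\times\Pi$.
The resulting identification of $\P E_\infty$ with $\Pi$ is the only one that respects the $d$ points of $\Gamma$.
The Koszul complex exhibits $N_i(-i-1)$ as a subsheaf of a trivial bundle, with space of sections $K_{i,1}(R)$.
So it has no positive summand, and it has $(i+1)r_i/d$ negative ones.
The slope of $N_i$ is $(i+1)\deg E/d$ by \cite[\S2.3]{DP18}, so the degree of $N_i(-i-1)$ is $-(i+1)r_i/d$.
Hence every negative summand is $\O(-1)$.
\end{proof}

By Hochster's formula \cite{Hoc}, we have $V_i=\bigoplus_S V_S$, where $S$ runs over the sets of $i+1$ vertices.
Here $V_S$ is the space of tuples $(f_{S,v})_{v\in S}$ that take equal values at adjacent vertices of the polygon, modulo constant tuples.
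Such a tuple represents the Koszul cycle
\[\sum_{v\in S}f_{S,v}\,\iota_v(z_S)\otimes z_v,\]
where $z_S$ is the wedge product of the $z_v$ with $v\in S$, and $\iota_v$ is contraction.
For $J\subset\{2,\dots,d-3\}$ with $|J|=i-1$, we call $J\cup\{0,d-2\}$ and $J\cup\{1,d-1\}$ \emph{special} sets.
Dropping $S$ from the notation, we put
\[D_J=f_{d-2}-f_0\ \text{ on the first},\qquad D'_J=f_{d-1}-f_1\ \text{ on the second}.\]

\begin{lemma}\label{lem:conditions}
The subspace $K_{i,1}(Y)\subset V_i$ is defined by the following conditions.
\begin{itemize}
\item[(A)] $f_{S,u}=f_{S,v}$ whenever $u,v\in S$ are joined by an edge of $\Delta$.
\item[(B)] If $\Delta$ contains the quadrilateral, then $D'_J=\pm\gamma D_J$ for each $J$, with a sign depending only on $J$.
\end{itemize}
The $\binom{n}{i-1}$ conditions {\rm(B)} are independent on the solutions of {\rm(A)}.
\end{lemma}
\begin{proof}
For any set $J$ of $i-1$ vertices, the coefficient of $z_J$ in the Koszul differential is the quadric
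\[\sum_{u<v,\ u,v\notin J}\pm\bigl(f_{J\cup\{u,v\},v}-f_{J\cup\{u,v\},u}\bigr)z_uz_v.\]
We need all these quadrics to vanish on $Y$.
This means that the coefficient of each edge of $\Delta$ vanishes, and that the terms in $z_0z_{d-2}$ and $z_1z_{d-1}$ form a multiple of \eqref{eq:quadric} if the quadrilateral is present.
The first requirement is (A).
If $J$ contains a vertex of the quadrilateral, then one of these two terms is absent and the other vanishes by (A).
For the remaining $J$ we get (B).
Independence holds because $\Delta$ then joins the vertex $0$ only to $1$ and $d-1$, so (A) leaves each $D_J$ free.
\end{proof}

\subsection{The test family}
For $0\le j\le d-1$, let $\Delta_j^\circ$ be the triangulation that joins $j$ to every $v<j$ and, if $j<d-1$, joins $j+1$ to $0$ and to every $v>j+1$.
Put $\Delta_j=\Delta_j^\circ$ for $2\le j\le d-3$.
The other four subdivisions are obtained from the corresponding $\Delta_j^\circ$ as follows:
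\begin{align*}
\Delta_0&:\ \text{erase }\{1,d-1\},&
\Delta_1&:\ \text{replace $\{0,2\}$ by $\{1,d-1\}$},\\
\Delta_{d-2}&:\ \text{erase }\{0,d-2\},&
\Delta_{d-1}&:\ \text{replace $\{1,d-1\}$ by $\{0,2\}$}.
\end{align*}
All the $\Delta_j$ are subdivisions of the kind considered above.
Only $\Delta_0$ and $\Delta_{d-2}$ contain the quadrilateral, and we give them parameters $\gamma$ and $\gamma'$ respectively.
Let $Y_j$ and $R_j$ be the associated surfaces and curves.

Choose distinct points $c_0,\dots,c_{d-1}$ on the spine, in an affine coordinate $t$, and write
\[c_0=0,\qquad c_1=1,\qquad c_{d-2}=x,\qquad c_{d-1}=y.\]
Over the spine take the trivial cover $\Gamma\times\P^1$, and at $c_j$ attach a tooth carrying $R_j$, glued along $\Gamma$.
This is a cover of degree $d$ and arithmetic genus $d^2-2d+1$, so it has $k=d-1$.

Let $M_i$ have degree $i$ on the spine and $-i-1$ on each tooth.
Its total degree is $-(i+1)k-1$.
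By \autoref{lem:tooth}, the cohomology of $N_i\otimes M_i$ is computed by the evaluation map
\[\Phi_i\colon V_i\otimes\{\text{polynomials in $t$ of degree}\le i\}\to\bigoplus_{j=0}^{d-1}V_i/K_{i,1}(Y_j).\]
Its source and target both have dimension $(i+1)r_i$.

For $J\subset\{2,\dots,d-3\}$, let $\bar J$ be the complement of $J$ in this set, and let $J^*$ be whichever of $J$ and $\bar J$ does not contain $2$.
Set
\[Q_J=\prod_{u\in J}(t-c_{u-1}),\qquad
\phi_J=\prod_{u\in J}\frac{t-c_u}{t-c_{u-1}},\qquad
\lambda_J=\frac{\phi_{J^*}(x)}{\phi_{J^*}(1)},\]
and
\[\rho_J=\frac{c_{d-3}}{c_{d-3}-x}\cdot\frac{y-x+x(1-y)\lambda_J}{y}.\]

\begin{theorem}\label{thm:det}
As a function of $\gamma'$, and up to a unit,
\[\det\Phi_i=\prod_{|J|=i-1}(\gamma'-\gamma\rho_J).\]
\end{theorem}

\subsection{The computation}
\begin{proof}[Proof of \autoref{thm:det}]
The $f_v$ are now polynomials of degree at most $i$, on which we impose the conditions of \autoref{lem:conditions} for $\Delta_j$ at $t=c_j$.
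We first solve the conditions (A), which involve one $S$ at a time.

\emph{Step 1: the unmodified triangulations.}
Suppose that we used the $\Delta_j^\circ$.
If $0\in S$ and $v\in S\setminus\{0\}$, then $f_v-f_0$ would vanish at
\begin{equation}\label{eq:roots1}
c_u\ \ (u\in S,\ u\ge v)\qquad\text{and}\qquad c_{u-1}\ \ (u\in S,\ 0<u\le v).
\end{equation}
If $0\notin S$ and $v<v'$ are consecutive elements of $S$, then $f_{v'}-f_v$ would vanish at
\begin{equation}\label{eq:roots2}
c_u\ \ (u\in S,\ u\ge v')\qquad\text{and}\qquad c_{u-1}\ \ (u\in S,\ u\le v).
\end{equation}
Each list has $i+1$ distinct points, so all these differences would be zero.
Removing a diagonal changes nothing if one of its ends is outside $S$, or if its ends are still connected through $S$.

\emph{Step 2: sets that are not special.}
We claim that these still have no nonzero solution.

Suppose that $0\in S$.
The only removal that can matter is that of $\{0,2\}$ from $\Delta_1^\circ$, and only when $2\in S$ and $1,d-1\notin S$.
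Then $f_2-f_0$ loses the root $c_1$ but gains the root $c_{d-1}$.
So $f_2=f_0$, which restores the lost condition.

Suppose that $0\notin S$.
The only removal that can matter is that of $\{1,d-1\}$ from $\Delta_{d-1}^\circ$, and only when $1,d-1\in S$ and $2\notin S$.
Then the first consecutive difference loses the root $c_{d-1}$, and the others still vanish identically.
The first difference thus equals $f_{d-1}-f_1$, which has the new root $c_1$.
So it vanishes too.

\emph{Step 3: the set $J\cup\{0,d-2\}$.}
All the $f_v-f_0$ lose the root $x$ from \eqref{eq:roots1}, but their values at $x$ agree.
If $2\notin J$, this common value determines the solution, and $D_J$ is a multiple of
\begin{equation}\label{eq:D1}
(t-c_{d-3})Q_J.
\end{equation}
If $2\in J$, all the $f_v-f_0$ also lose the root $1$, but their values at $1$ agree.
Moreover, $f_2-f_0$ gains the root $y$, so it is a multiple of $(t-y)\phi_JQ_J$.
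Each other $f_v-f_0$ has $i-1$ remaining roots, and is determined by its values at $1$ and $x$.
Since $\phi_J\phi_{\bar J}=(t-c_{d-3})/(t-1)$, we find that $D_J$ is a multiple of
\begin{equation}\label{eq:D2}
\frac{(t-c_{d-3})Q_J}{t-1}\,h(t),
\end{equation}
where $h$ is the linear polynomial with $h(x)=x-y$ and $h(1)=(1-y)\lambda_J$.
In both cases, the solution space has dimension at most $1$, and a nonzero solution has $D_J(x)\ne0$.

\emph{Step 4: the set $J\cup\{1,d-1\}$.}
Suppose that $J\neq\emptyset$.
From \eqref{eq:roots2}, only the last consecutive difference loses the root $0$, and only the first can lose the root $y$.
So the first difference is a multiple of $t\phi_JQ_J$, the last is a multiple of $(t-y)Q_J$, and the others vanish.
If $2\notin J$, then $\Delta_1$ imposes $D'_J(1)=0$, and $D'_J$ is a multiple of
\begin{equation}\label{eq:D3}
Q_J\cdot\left(\frac{t-y}{1-y}-t\,\frac{\phi_J(t)}{\phi_J(1)}\right).
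\end{equation}
This also holds for $J=\emptyset$, where $D'_J$ is a multiple of $t-1$.
If $2\in J$, then the first difference is zero because $1$ and $2$ are adjacent, and $D'_J$ is a multiple of
\begin{equation}\label{eq:D4}
(t-y)Q_J.
\end{equation}
In both cases, the solution space has dimension at most $1$, and a nonzero solution has $D'_J(0)\ne0$.

\emph{Step 5: the determinant.}
The map $\Phi_i$ is square, and the conditions (B) account for $2\binom n{i-1}$ of its rows.
We have shown that the solutions of (A) form a space of at most this dimension.
Hence the rows (A) are independent, and each special set has a one-dimensional solution space.
Up to a unit, $\det\Phi_i$ is the determinant of the conditions (B) on these solutions.
They form one $2\times2$ block for each $J$, with determinant
\[\pm\bigl(\gamma'D_J(x)D'_J(0)-\gamma D_J(0)D'_J(x)\bigr).\]
It remains to check that
\[\frac{D_J(0)D'_J(x)}{D_J(x)D'_J(0)}=\rho_J.\]
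If $2\notin J$, then by \eqref{eq:D1} and \eqref{eq:D3} the left side is
\[\frac{c_{d-3}}{c_{d-3}-x}\cdot\frac{(x-y)-x(1-y)\lambda_J}{-y}.\]
If $2\in J$, then by \eqref{eq:D2} and \eqref{eq:D4} it is
\[\frac{c_{d-3}}{c_{d-3}-x}\cdot\frac{(x-1)h(0)}{y},\qquad\text{where }(x-1)h(0)=xh(1)-h(x).\]
Both expressions equal $\rho_J$.
\end{proof}

The equality $\rho_J=\rho_{\bar J}$ came from two different calculations.
It agrees with the duality $\theta_i=\theta_{d-2-i}$.

\begin{proof}[Proof of \autoref{thm:main}]
By \autoref{thm:decomp} and \autoref{prop:reduce}, it remains to show that $(d,d-1)$ is good for $d\ge5$.
For $2\le u\le d-3$, put $\tau_u=(x-c_u)/(1-c_u)$.
Then
\[\lambda_J=\prod_{u\in J^*}\frac{\tau_u}{\tau_{u-1}},\qquad J^*\subset\{3,\dots,d-3\}.\]
The ratios $\tau_u/\tau_{u-1}$ vary independently with the $c_u$.
So for general $c_u$, the $\rho_J$ are nonzero, and $\rho_J=\rho_{J'}$ only if $J'$ is $J$ or $\bar J$.

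Fix such $c_u$, a general $\gamma$, and a set $J$ with $j$ elements.
Let $B$ be the germ of the $\gamma'$-line at $\gamma\rho_J$, a point different from $0$ and $1$.
The maps of \autoref{lem:tooth} can be chosen in a family over $B$.
By \autoref{thm:det},
\[\sum_i\len H^1(N_i\otimes M_i)\,s^{i-1}=s^j+s^{n-j}.\]
Now \autoref{lem:smooth} gives the required component of $\nu_j$.
\end{proof}

\begin{proof}[Proof of \autoref{cor:main}]
By \eqref{eq:factor}, the $\mu_i$ and the $\nu_j$ have the same span, so (1) follows from part (2) of \autoref{thm:main}.
Let $i\le(d-2)/2$, that is, $2(i-1)\le n+w$.
Using $\nu_j=\nu_{n-j}$, we see that $\Supp\mu_i$ is the union of the $\Supp\nu_j$ for
\[\max\{0,i-1-w\}\le j\le\min\{i-1,\lfloor n/2\rfloor\}.\]
Each of these $\nu_j$ has a component of its own.
An inclusion of supports is therefore the same as an inclusion of intervals, and this gives (2).
If $n\le1$, then every $\nu_j$ equals $\nu_0$.
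If $n\ge2$, then $\Supp\mu_2\not\subset\Supp\mu_1$ by (2).
Finally, $n\le1$ exactly when $d\le5$ or $k\le4$, and $k\le 4$ means $g\le3d+1$.
\end{proof}

\subsection{The splitting type along the common support}
We return to arbitrary $d$ and $k$, and end with the finer prediction in \cite[\S3.2]{BH}.

\begin{proposition}\label{prop:split}
Suppose that $d\le5$ or $g\le3d+1$, and let $Z$ be a component of multiplicity one in $\nu_0$.
At a general point of $Z$, we have, for every $i$,
\[\cN_i\cong\O(-1)^{a_i}\oplus\O^{r_i-2a_i}\oplus\O(1)^{a_i},\qquad a_i=\binom{d-4}{i-1}.\]
\end{proposition}
\begin{proof}
Take $U$ and $F$ on a test family transverse to $Z$, and restrict to the special fiber.
By \eqref{eq:local}, each $G_q$ with $2\le q\le n+2$ is then the sum of $\O(-1)\oplus\O(1)$ and a trivial bundle.

Consider the filtration \eqref{eq:filt} of $K_{i+1}(\cE,A)$.
Its top two pieces together are quasi-isomorphic to $\wedge^{i+1}F\to\wedge^iF\otimes F$, and hence to a trivial bundle in degree $1$.
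By \autoref{prop:G}, every other piece has its cohomology in degree $1$ or $2$, with no summand of degree greater than $1$.
Therefore
\[H^0(\cN_i(-2))=\mathbb H^1(K_{i+1}(\cE,A)(-2))=0.\]
By duality, all summands of $\cN_i$ have degree $-1$, $0$ or $1$.
It remains to show that $h^0(\cN_i(-1))=a_i$.

If $n=0$, the only piece that is not negligible has cohomology $\wedge^{i-1}F\otimes G_2$, and we are done.
If $n=1$, there is a second such piece, with cohomology $\wedge^{i-2}F\otimes G_3$.
Since $\binom{w}{i-1}+\binom{w}{i-2}=a_i$, we must show that the connecting map
\[\wedge^{i-1}H^0(F)\otimes H^0(G_2(-1))\to\wedge^{i-2}H^0(F)\otimes H^1(G_3(-1))\]
is zero.
As $\cE$ has no negative summand, we may write $\cE=U\oplus F$, and we may represent the generator of $H^0(G_2(-1))$ by a Koszul cycle $\xi\in H^0(U\otimes A_1(-1))$.
The entries of the connecting map are the classes
\[[\eta\xi]\in\mathbb H^2(K_3(U,A)(-1))=H^1(G_3(-1)),\qquad \eta\in H^0(F)\subset H^0(A_1).\]

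The product in the Koszul algebra gives a pairing $G_2\otimes G_3\to H^2(K_5(U,A))=\O$.
This pairing is perfect.
Indeed, over a point of $\P^1$ we may divide $A$ by a nonzerodivisor in $U$, and a Koszul complex over the resulting Artinian Gorenstein ring is self-dual under multiplication (compare \cite{AG}).
So multiplication by $\xi$ is a nonzero map $G_3\to\O(-1)$, and it induces an isomorphism $H^1(G_3(-1))\to H^1(\O(-2))$.
This isomorphism sends $[\eta\xi]$ to $[\eta\xi^2]$, which is zero because $\xi$ has odd exterior degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} M.~Aprodu and J.~Nagel, \emph{Koszul cohomology and algebraic geometry}, University Lecture Series 52, Amer. Math. Soc., 2010.

\bibitem{AG} L.~Avramov and E.~Golod, \emph{Homology algebra of the Koszul complex of a local Gorenstein ring}, Math. Notes 9 (1971), 30--32.

\bibitem{BH} C.~Bopp and M.~Hoff, \emph{The relative canonical resolution: Macaulay2-package, experiments and conjectures}, J. Softw. Algebra Geom. 11 (2021), 15--24. Section numbers refer to arXiv:1807.05121.

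\bibitem{BP} G.~Bujokas and A.~Patel, \emph{Invariants of a general branched cover of $\P^1$}, arXiv:1504.03756.

\bibitem{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces}, J. Algebraic Geom. 5 (1996), 439--460.

\bibitem{DP15} A.~Deopurkar and A.~Patel, \emph{The Picard rank conjecture for the Hurwitz spaces of degree up to five}, Algebra Number Theory 9 (2015), 459--492.

\bibitem{DP18} A.~Deopurkar and A.~Patel, \emph{Syzygy divisors on Hurwitz spaces}, arXiv:1805.00648.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Equations and syzygies of K3 carpets and unions of scrolls}, arXiv:1804.08011.

\bibitem{GK} G.~van der Geer and A.~Kouvidakis, \emph{The cycle classes of divisorial Maroni loci}, arXiv:1509.08598.

\bibitem{Har} J.~Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986), 445--461.

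\bibitem{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem{Hoc} M.~Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in Ring theory II, Dekker, 1977, 171--223.

\bibitem{Pat} A.~Patel, \emph{Special codimension one loci in Hurwitz spaces}, arXiv:1508.06016.

\bibitem{Sch} F.-O.~Schreyer, \emph{Syzygies of canonical curves and special linear series}, Math. Ann. 275 (1986), 105--137.

\bibitem{Tyo} I.~Tyomkin, \emph{On Severi varieties on Hirzebruch surfaces}, Int. Math. Res. Not. (2007), no.~23.

\end{thebibliography}

\end{document}
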